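\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{proofof}[1]{\noindent{\it Proof of
#1.}}{\hfill$\square$\\\mbox{}}

\def\source{\mathrm{s}}
\def\target{\mathrm{t}}
\def\F{\mathbb{F}}
\def\rep{\mathcal{R}}
\def\semi{\mathcal{S}}
\def\moduli{\mathcal{M}}
\def\GL{\mathrm{GL}}

\begin{document}

\title{A short proof of a finiteness theorem for quiver moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14L24; Secondary 13A50, 16G20}
\keywords{quiver moduli, relative invariants, fundamental set, contraction of an arrow}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Domokos that stable dimension vectors in the fundamental set yield only finitely many quiver moduli spaces of each dimension. It rests on a single operation, the contraction of an arrow, and on two elementary estimates. The known cubic bound for the size of the quiver is improved to a quadratic one. The invariance of the moduli spaces under the reductions $\tau$ and $\sigma$, which is no longer needed for finiteness, is also given a short proof.
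\end{abstract}

\section{Introduction}\label{sec:intro}

King \cite{king} attached a quasi-projective variety $\moduli(Q,\alpha,\theta)$ to a quiver $Q$, a dimension vector $\alpha$ and a weight $\theta$. One may ask how many varieties of a fixed dimension arise in this way. When $\alpha$ is constant $1$ their number is finite, see \cite{altmann-straten}, \cite{altmann-etal}, \cite{domokos-joo}. Domokos \cite{domokos} proved finiteness for all $\theta$-stable $\alpha$ in the fundamental set of Kac \cite{kac}, and this is the theorem we reprove (Theorem~\ref{thm:finite}). Explicit classification problems under the same restriction on $\alpha$ were recently studied in \cite{belmans-reineke}.

The proof in \cite{domokos} has three parts. First, two reductions $\tau$ and $\sigma$ are shown to preserve the moduli space, by means of the First Fundamental Theorems of invariant theory and the Pl\"ucker relations. Second, they are shown to preserve stability, by means of general subrepresentations. Third, a pair $(Q,\alpha)$ that cannot be reduced is bounded by cutting $Q$ into Dynkin graphs and treating the types $A$, $D$, $E$ in turn.

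Here the first part is replaced by the contraction of one arrow, justified by the fact that two determinants in different variables are coprime (Proposition~\ref{prop:contract}). The second part disappears, because contraction visibly preserves the Tits form, and only this number has to be tracked. For the third part we look at a vertex where $\alpha$ is maximal, and then sum one identity over the vertices (Theorem~\ref{thm:bound}). No classification of graphs or of their representations is used. Apart from textbook algebraic geometry, the only outside input is King's construction.

Several ideas come from earlier work. The plan of shortening chains on which $\alpha$ is constant is that of \cite{domokos}, as are the use of \eqref{eq:sum} and of arithmetic progressions. For $\alpha$ constant $1$, Proposition~\ref{prop:contract}, including the rule for choosing the arrow, is proved with polyhedra in \cite[Section 4]{domokos-joo}, following \cite{altmann-straten}. For general $\alpha$ it is known that a contraction describes an open part of the moduli space (see \cite[Section 6]{bielawski}); our point is that a suitable arrow of the chain gives all of it. Finiteness results for roots of a given norm were obtained in connection with differential equations by Oshima \cite{oshima} (star-shaped graphs) and by Hiroe and Oshima \cite{hiroe-oshima}. We do not use any of these results.

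Section~\ref{sec:prel} fixes the notation and contains the statements. Contractions are treated in Section~\ref{sec:contract} and the estimates in Section~\ref{sec:bound}. They are put together in Section~\ref{sec:derivation}, which completes the proof of the finiteness theorem. Section~\ref{sec:tausigma} is independent of this proof. It gives a direct argument for the other principal result of \cite{domokos}, the theorem on $\tau$ and $\sigma$.

\section{Preliminaries and main statements}\label{sec:prel}

\subsection{Quivers and the fundamental set}

Let $Q$ be a finite quiver with vertices $Q_0$ and arrows $Q_1$, where the arrow $a$ goes from $\source a$ to $\target a$. Loops, multiple arrows and oriented cycles are allowed. The \emph{neighbours} of a vertex $v$ are always listed with multiplicity, one for each arrow joining them to $v$, and a loop at $v$ puts $v$ on the list twice. The length of the list is $\deg(v)$, and $\sum_{w\sim v}$ denotes summation over it. For $\alpha\in\mathbb{N}^{Q_0}$ put
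\[\delta(v):=\sum_{w\sim v}\alpha(w)-2\alpha(v),\qquad
d(Q,\alpha):=1-\sum_{v\in Q_0}\alpha(v)^2+\sum_{a\in Q_1}\alpha(\source a)\alpha(\target a).\]
Thus $1-d(Q,\alpha)$ is the value of the Tits form at $\alpha$, and
\begin{equation}\label{eq:sum}
\sum_{v\in Q_0}\alpha(v)\delta(v)=2d(Q,\alpha)-2.
\end{equation}
The \emph{fundamental set} $F_Q$ consists of the non-zero $\alpha$ with connected support such that $\delta\ge 0$. We call $(Q,\alpha)$ a \emph{fundamental pair} if $\alpha\in F_Q$ and $\alpha$ is \emph{sincere}, that is, positive at every vertex.

\subsection{Relative invariants and moduli spaces}

The base field $\F$ is algebraically closed, of any characteristic. The group $G=\prod_v\GL_{\alpha(v)}(\F)$ acts on $\rep=\bigoplus_a\mathrm{Hom}(\F^{\alpha(\source a)},\F^{\alpha(\target a)})$ by $(g\cdot x)_a=g_{\target a}x_ag_{\source a}^{-1}$. A weight $\theta\in\mathbb{Z}^{Q_0}$ defines the character $\chi_\theta(g)=\prod_v\det(g_v)^{\theta(v)}$. Let $\semi_k$ be the space of those $f\in\F[\rep]$ for which $f(g\cdot x)=\chi_{k\theta}(g)f(x)$ identically, and set
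\[\semi(Q,\alpha,\theta):=\bigoplus_{k\ge 0}\semi_k,\qquad
\moduli(Q,\alpha,\theta):=\mathrm{Proj}\,\semi(Q,\alpha,\theta).\]
The direct sum is external, so $\theta=0$ gives the affine quotient. When a second triple $(Q',\alpha',\theta')$ is present, we write $\rep'$, $G'$, $\semi'_k$ for its data.

For a representation $V$ write $\theta(V)=\sum_v\theta(v)\dim V_v$. A point $x\in\rep$ is \emph{$\theta$-semistable} if $\theta(x)=0$ and $\theta(V)\ge0$ for all subrepresentations $V$ of $x$. It is \emph{$\theta$-stable} if in addition $\theta(V)>0$ for $V\ne0,x$. We say that $\alpha$ is $\theta$-stable if some $x\in\rep$ is. We use two facts from \cite{king}:
\begin{itemize}
\item[(K1)] The $\theta$-semistable points form an open subset of $\rep$, and $\moduli(Q,\alpha,\theta)$ is the good quotient of this subset by $G$.
\item[(K2)] If $\alpha$ is $\theta$-stable, then $\dim\moduli(Q,\alpha,\theta)=d(Q,\alpha)$.
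\end{itemize}
Transposition of matrices identifies $\semi(Q,\alpha,\theta)$ with $\semi(Q^{\mathrm{op}},\alpha,-\theta)$ and respects stability. We refer to this as \emph{duality}.

\subsection{Statements of the results}

\begin{theorem}[{\cite[Theorem 2.10]{domokos}}]\label{thm:finite}
Fix a positive integer $D$. The moduli spaces $\moduli(Q,\alpha,\theta)$ of dimension at most $D$, where $Q$ is any quiver, $\theta$ is any weight and $\alpha\in F_Q$ is $\theta$-stable, fall into finitely many isomorphism classes.
\end{theorem}

\begin{definition}
A \emph{flat chain} in $(Q,\alpha)$ is a walk $v_0,v_1,v_2,v_3$ along three distinct arrows, oriented in any way, such that $\deg(v_1)=\deg(v_2)=2$ and $\alpha(v_0)=\alpha(v_1)=\alpha(v_2)=\alpha(v_3)$.
\end{definition}

The condition on the degrees forces the four vertices to be distinct, except that $v_0=v_3$ is possible. To \emph{contract} an arrow $a$ of the chain means to delete $a$ and to merge its ends into one vertex. This vertex receives the common dimension of the two ends and the sum of their weights. The resulting triple is denoted by $(Q,\alpha,\theta)/a$.

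\begin{proposition}\label{prop:contract}
Let $\alpha$ be sincere and let $\theta$ be any weight. Every flat chain in $(Q,\alpha)$ contains an arrow $a$ such that the graded algebras $\semi(Q,\alpha,\theta)$ and $\semi((Q,\alpha,\theta)/a)$ are isomorphic.
\end{proposition}

\begin{theorem}\label{thm:bound}
Let $(Q,\alpha)$ be a fundamental pair without flat chains, and suppose that $d:=d(Q,\alpha)\ge2$. Then
\begin{itemize}
\item[(i)] $\alpha(v)\le 6(2d-1)$ for all $v\in Q_0$;
\item[(ii)] $|Q_0|$ and $|Q_1|$ are at most $30(2d-1)^2$.
\end{itemize}
\end{theorem}

The last statement concerns the reductions of \cite{domokos}. Let $\alpha$ be sincere, and let $u$ be a vertex of positive degree carrying no loop. Put
\[n:=\alpha(u),\qquad B:=\bigoplus_{\target a=u}\F^{\alpha(\source a)},\qquad C:=\bigoplus_{\source a=u}\F^{\alpha(\target a)}.\]
The vertex $u$ is \emph{large} if $n\ge\max\{\dim B,\dim C\}$. In that case $\tau_u$ deletes $u$ and its arrows, and inserts an arrow $v\to w$ for every path $v\to u\to w$. The vertex $u$ is a \emph{small sink} if $C=0$ and $\dim B>n$. In that case $\sigma_u$ reverses the arrows at $u$ and changes $\alpha(u)$ to $\dim B-n$. For a \emph{small source}, interchange $B$ and $C$.

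\begin{theorem}[{\cite[Theorem 2.5]{domokos}}]\label{thm:tausigma}
Let $(Q',\alpha')$ be the result of applying $\tau_u$ or $\sigma_u$ to $(Q,\alpha)$. Each weight $\theta$ for $Q$ admits a weight $\theta'$ for $Q'$ such that $\moduli(Q,\alpha,\theta)\cong\moduli(Q',\alpha',\theta')$, and such that $\alpha'$ is $\theta'$-stable whenever $\alpha$ is $\theta$-stable.
\end{theorem}

\section{Contracting an arrow}\label{sec:contract}

\begin{proofof}{Proposition~\ref{prop:contract}}
Two of the three arrows, say $a$ and $b$, point the same way along the chain. Let $P$ be the set of the one or two vertices between them, and name the arrows so that $a$ enters $P$ and $b$ leaves $P$. Put $h:=\sum_{v\in P}\theta(v)$. Duality interchanges the roles of $a$ and $b$ and changes the sign of $h$, so we may assume $h\ge0$. We show that $a$ has the required property.

The space and the group of the contracted triple are
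\[\rep'=\{x\in\rep\mid x_a=I\},\qquad G'=\{g\in G\mid g_{\source a}=g_{\target a}\},\]
and its character is the restriction of $\chi_\theta$. So restriction to $\rep'$ is a homomorphism of graded algebras. It is injective, because $G\cdot\rep'=\{x\mid\det x_a\ne0\}$ is dense in $\rep$.

To prove surjectivity take $p\in\semi'_k$. An element of $G$ that moves some point of $\rep'$ into $\rep'$ lies in $G'$. Hence the rule
\begin{equation}\label{eq:extend}
f(x):=\chi_{k\theta}(g)^{-1}p(g\cdot x)\qquad\text{for any $g\in G$ with $g\cdot x\in\rep'$}
\end{equation}
gives a well defined function on $G\cdot\rep'$, which extends $p$ and transforms by $\chi_{k\theta}$. It remains to see that $f$ is a polynomial. Let $u:=\target a$. Choosing $g_u=x_a^{-1}$, and the identity at the other vertices, we get $f\in\F[\rep][1/\det x_a]$.

If $P=\{u\}$, the same choice gives
\[f(x)=(\det x_a)^{kh}\,p\big(x\text{ with $(x_a,x_b)$ replaced by }(I,\ x_bx_a)\big),\]
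which is a polynomial.

If $P=\{u,w\}$, let $c$ be the middle arrow, and assume that $x_c$ is invertible as well. Put $T=x_c$ if $c$ goes from $u$ to $w$, and $T=x_c^{-1}$ otherwise. Choose $g_u=x_a^{-1}$, $g_w=Tx_a^{-1}T^{-1}$, and the identity elsewhere. This $g$ fixes $x_c$, and \eqref{eq:extend} becomes
\[f(x)=(\det x_a)^{kh}\,p\big(x\text{ with $(x_a,x_b)$ replaced by }(I,\ x_bTx_aT^{-1})\big).\]
Thus $f$ also lies in $\F[\rep][1/\det x_c]$. As $\det x_a$ and $\det x_c$ are coprime in the polynomial ring $\F[\rep]$, we conclude that $f\in\F[\rep]$.
\end{proofof}

\section{Bounding a fundamental pair}\label{sec:bound}

\begin{proofof}{Theorem~\ref{thm:bound}}
Put $m:=2d-1$ and $N:=\{v\mid\delta(v)>0\}$. By \eqref{eq:sum} we have $\sum_{v\in N}\alpha(v)\delta(v)=m-1>0$, so $1\le|N|\le m-1$. If $z\in N$ and $w$ is a neighbour of $z$, then $\alpha(z)<m$ and
\begin{equation}\label{eq:step}
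\alpha(w)-\alpha(z)\le\alpha(z)+\delta(z)\le\alpha(z)\delta(z)+1\le m.
\end{equation}
Therefore a vertex $w$ with $\alpha(w)\ge2m$ is neither in $N$ nor adjacent to $N$. For a neighbour $z$ of such a vertex, $\delta(z)=0$ gives $\alpha(w)\le2\alpha(z)$. In summary,
\begin{equation}\label{eq:half}
\alpha(w)\ge2m\quad\Longrightarrow\quad\delta(w)=0\ \text{ and }\ \alpha(z)\ge\alpha(w)/2\text{ for all }z\sim w.
\end{equation}

(i) Suppose that $M:=\max\alpha>6m$. Take a shortest path $v_0,\dots,v_L$ in the underlying graph from $N$ to the set of vertices where $\alpha=M$. Then $L\ge1$ and $r:=M-\alpha(v_{L-1})>0$. For $0<i<L$ we have $\delta(v_i)=0$, hence $\alpha(v_{i-1})+\alpha(v_{i+1})\le2\alpha(v_i)$. So the increments of $\alpha$ along the path do not increase, and $r\le m$ by \eqref{eq:step}.

Let $u$ be a neighbour of $v_L$. By \eqref{eq:half} we have $\alpha(u)\ge M/2>2m$, so \eqref{eq:half} applies to $u$ too. If $\deg(u)=1$, then $2\alpha(u)=M$. Otherwise $2\alpha(u)\ge M+\alpha(u)/2$. Thus
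\[\alpha(u)=M/2\qquad\text{or}\qquad 2M/3\le\alpha(u)\le M.\]
A sum of such numbers that exceeds $M$ is at least $M/2+2M/3=7M/6$. Now remove one occurrence of $v_{L-1}$ from the list of neighbours of $v_L$. Since $\delta(v_L)=0$, the dimensions of the remaining ones add up to $M+r$. Hence $M\le6r\le6m$, a contradiction.

(ii) Put $\gamma:=|Q_1|-|Q_0|$, so $\gamma\ge-1$ by connectedness. Let $\lambda$ be the number of leaves (vertices of degree $1$). Dividing $\delta(v)$ by $\alpha(v)$ and summing over $v$ we obtain
\[2\gamma+\sum_{a\in Q_1}\left(\frac{\alpha(\source a)}{\alpha(\target a)}+\frac{\alpha(\target a)}{\alpha(\source a)}-2\right)=\sum_{v\in Q_0}\frac{\delta(v)}{\alpha(v)}\le m-1.\]
Each bracket is non-negative. The neighbour of a leaf has at least twice its dimension, as $\delta\ge0$. So distinct leaves lie on distinct arrows, and the bracket of such an arrow is at least $1/2$. Consequently
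\begin{equation}\label{eq:leaves}
2\gamma+\lambda/2\le m-1.
\end{equation}

Call a vertex a \emph{node} if it belongs to $N$ or its degree is not $2$. No vertex has degree $0$, and $\sum_v(\deg(v)-2)=2\gamma$, so at most $2\gamma+\lambda$ vertices have degree greater than $2$. Hence there are at most $m-1+2\gamma+2\lambda$ nodes. Since $N\neq\emptyset$, the nodes cut the underlying graph into \emph{branches}: paths, possibly closed, whose ends are nodes and whose inner vertices are not. Suppressing a vertex of degree $2$ does not change $\gamma$, so the number of branches is $\gamma$ plus the number of nodes. By \eqref{eq:leaves} this is at most
\[m-1+3\gamma+2\lambda\le5(m-1)-5\gamma\le5m.\]
At the inner vertices of a branch we have $\deg=2$ and $\delta=0$, so $\alpha$ is an arithmetic progression along the branch. If it is not constant, the branch has fewer than $6m$ arrows by (i). If it is constant, the branch has at most two arrows, because there is no flat chain. Therefore $|Q_1|<30m^2$, and $|Q_0|\le|Q_1|+1\le30m^2$.
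\end{proofof}

\section{The proof of Theorem~\ref{thm:finite}}\label{sec:derivation}

\begin{proofof}{Theorem~\ref{thm:finite}}
Let $X=\moduli(Q,\alpha,\theta)$ be as in the statement. After passing to the support of $\alpha$, the pair $(Q,\alpha)$ is fundamental. By (K2) and \eqref{eq:sum}, the number $d:=d(Q,\alpha)=\dim X$ satisfies $1\le d\le D$.

Suppose that $d\ge2$. On the underlying graph, contracting an arrow of a flat chain amounts to suppressing $v_1$. We have $\delta(v_1)=0$, and $\alpha$ and $\delta$ do not change at the other vertices. So the new pair is again fundamental, and it has the same $d$ by \eqref{eq:sum}. Applying Proposition~\ref{prop:contract} repeatedly, we may therefore assume that $(Q,\alpha)$ has no flat chain. Theorem~\ref{thm:bound} then leaves finitely many possibilities for $(Q,\alpha)$. For each of them, the $\theta$-semistable locus depends only on the signs of the finitely many numbers $\sum_v\theta(v)\beta(v)$ with $0\le\beta\le\alpha$. By (K1) there are finitely many possibilities for $X$.

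Suppose that $d=1$. Then $X$ is a normal curve dominated by an open subset of the affine space $\rep$, so by L\"uroth's theorem it is open in $\mathbb{P}^1$. As $X$ is projective over $\mathrm{Spec}\,\semi_0$, every regular function on $X$ is integral over $\semi_0\subseteq\F[\rep]$, and hence lies in the integrally closed ring $\F[\rep]$. Thus all units on $X$ are constant, and $X$ is $\mathbb{P}^1$ or $\mathbb{A}^1$.
\end{proofof}

\begin{remark}
{\rm The explicit bounds of \cite[Theorem 2.11]{domokos} also follow. They concern fundamental pairs with $d\ge2$ that are minimal for the operations $\tau$ and $\sigma$, and such a pair has no flat chain. Indeed, if $v_1$ or $v_2$ has one incoming and one outgoing arrow, then it is large and $\tau$ suppresses it. Otherwise $\sigma_{v_1}$ brings about this situation without changing $\alpha$ or the underlying graph. So Theorem~\ref{thm:bound} applies. Since $2d-1\le3(d-1)$, it gives $\max\alpha\le18(d-1)$ and $|Q_0|,|Q_1|\le270(d-1)^2$. The first bound is the one in \cite{domokos}, while the bounds given there for $|Q_0|$ and $|Q_1|$ exceed $36(d-1)^2(12d-11)$.}
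\end{remark}

\section{The reductions $\tau$ and $\sigma$}\label{sec:tausigma}

For $\tau$ we restrict to a slice, as in Section~\ref{sec:contract}. For $\sigma$ we use the classical passage from a surjection to its kernel. It underlies the reflection functors of \cite{bgp} and the isomorphisms of semi-invariants in \cite{kac} and \cite{skowronski-weyman}; compare also the use of a pair of principal bundles in \cite{maffei}. Stability is checked on a single representation.

\bigskip
\begin{proofof}{Theorem~\ref{thm:tausigma}}
If $\rep$ has no $\theta$-semistable point, choose $\theta'$ with $\sum_v\theta'(v)\alpha'(v)\ne0$; then both moduli spaces are empty. Assume from now on that semistable points exist, and put $h:=\theta(u)$. By duality we may assume that $h\ge0$ in the case of $\tau_u$, and that $u$ is a sink in the case of $\sigma_u$. At a sink $h\geq 0$ holds automatically, since a line at $u$ is a subrepresentation.

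The matrices of $x\in\rep$ at $u$ assemble into maps $b:B\to\F^n$ and $c:\F^n\to C$. If $h>0$ and $x$ is semistable, then $b$ is surjective, because its cokernel is a quotient of $x$ supported at $u$. Define
\[\theta'(v):=\theta(v)+h\cdot|\{\text{arrows }v\to u\}|\quad\text{for }v\ne u,\]
and $\theta'(u):=-h$ in the case of $\sigma_u$. Write $G=G_0\times\GL_n$, and let $g_B$ be the action of $g\in G_0$ on $B$. On $G_0$ we have $\chi_{\theta'}(g)=\chi_\theta(g)\det(g_B)^h$.

\medskip
\noindent\emph{The isomorphism for $\tau_u$.}
Put $E:=1$ if $h=0$. If $h>0$, then $\dim B=n$, and we put $E:=(\det b)^h$. Let $\mu:\rep\to\rep'$ replace $(b,c)$ by $y=cb$, whose blocks are the matrices of the new arrows. Write $\F^n=B\oplus B'$, and let $\nu:\rep'\to\rep$ replace $y$ by the inclusion $b:B\to\F^n$ and $c=(y,0)$. Then $\mu\nu$ is the identity, and $\mu$ is $G_0$-equivariant and $\GL_n$-invariant. So $p\mapsto E^k\cdot(p\circ\mu)$ embeds $\semi'_k$ in $\semi_k$.

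Conversely, for $f\in\semi_k$ we claim that $f=E^k\cdot(f\circ\nu\circ\mu)$. Both sides transform in the same way under $\GL_n$, and the injective maps $b$ form a dense $\GL_n$-orbit. So it suffices to compare them when $b$ is the inclusion and $c=(y,z)$, that is, to show that $f$ is then independent of $z$. This is vacuous if $B'=0$. If $B'\ne0$, then $h=0$, so $f$ is invariant under the scalars on $B'$, which fix $b$ and $y$ and rescale $z$. The claim follows. As $\mu$ is surjective and equivariant, it shows also that $f\circ\nu\in\semi'_k$. We obtain an isomorphism of graded algebras.

\medskip
\noindent\emph{The isomorphism for $\sigma_u$.}
Put $n':=\dim B-n$. A point of $\rep'$ has a map $b':\F^{n'}\to B$ in place of $b$. Let $Y$ be the variety of the pairs $(x,x')\in\rep\times\rep'$ that agree on the arrows away from $u$ and make
\[0\longrightarrow\F^{n'}\stackrel{b'}{\longrightarrow}B\stackrel{b}{\longrightarrow}\F^n\longrightarrow0\]
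exact. It is a principal $\GL_{n'}$-bundle over the part of $\rep$ where $b$ is surjective, and a principal $\GL_n$-bundle over the part of $\rep'$ where $b'$ is injective. The complements of these parts have codimensions $n'+1\ge2$ and $n+1\ge2$. Hence $\semi_k$ and $\semi'_k$ are the spaces of regular functions on $Y$ that transform under $G_0\times\GL_n\times\GL_{n'}$ by $\chi_{k\theta}$ and $\chi_{k\theta'}$, respectively.

Let $\Delta$ be the determinant of the square matrix $(b'\ \ j)$, where $j$ is a right inverse of $b$. It is independent of $j$, and is a nowhere vanishing regular function on $Y$. The element $(g,g_u,g'_u)$ multiplies it by $\det(g_B)\det(g_u)^{-1}\det(g'_u)^{-1}$. So $\Delta^h$ transforms by $\chi_{\theta'}/\chi_\theta$, and multiplication by $\Delta^{kh}$ in degree $k$ is an isomorphism of graded algebras.

\medskip
\noindent\emph{Stability.}
Let $x$ be $\theta$-stable. For $\tau_u$ put $x':=\mu(x)$. For $\sigma_u$ a line at $u$ is a proper subrepresentation, so $h>0$ and $b$ is surjective; choose $x'$ with $(x,x')\in Y$. Given a subrepresentation $V'$ of $x'$, put $W:=\bigoplus_{\target a=u}V'_{\source a}\subseteq B$. Then $V_u:=b(W)$ and $V_v:=V'_v$ ($v\ne u$) define a subrepresentation $V$ of $x$.

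For $\tau_u$ we have $\theta'(V')=\theta(V)$, since $h=0$ or $b$ is bijective. It follows that $\theta'(x')=0$, and that $\theta'(V')>0$ for $V'\ne0,x'$. For $\sigma_u$ we have $b'(V'_u)\subseteq W\cap\ker b$ and
\[\theta'(V')=\theta(V)+h\big(\dim(W\cap\ker b)-\dim V'_u\big).\]
Both terms are non-negative. They both vanish exactly when $V$ is $0$ or $x$ and $b'(V'_u)=W\cap\ker b$, that is, when $V'$ is $0$ or $x'$. In either case $x'$ is $\theta'$-stable.
\end{proofof}

\end{document}
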